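\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\Sp{{\mathbb S}}
\newcommand\Zh{{\widehat{\mathbb Z}}}
\newcommand\Orb{{\mathcal O}}
\newcommand\Col{{\mathcal C}}
\newcommand\lk{\operatorname{lk}}

\begin{document}

\title{Homology of finite ternary quasigroups classifies oriented links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niebrzydowski constructed a homology of knot-theoretic ternary quasigroups (KTQs) and derived from it cocycle invariants of links. For every coefficient group, we determine exactly which classical links these invariants distinguish. They classify oriented links if and only if the group has an element of finite order at least three. The coloring numbers alone classify links up to replacing connected summands by their reversed mirror images. We also split off the degenerate subcomplex and compute the Betti numbers of all finite KTQs.
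\end{abstract}

\maketitle

\section{Introduction}

An oriented link in $\Sp^3$ is determined by its group together with the meridians and longitudes \cite{Wal}. A practical way to use these data is to color a diagram by a finite algebra and to weigh the crossings with a cocycle. For colorings of arcs by quandles this was done in \cite{CJKLS}. Niebrzydowski \cite{Nie} developed the counterpart for colorings of regions. His algebras, the knot-theoretic ternary quasigroups (KTQs), are modeled on the operation $ab^{-1}c$ of the Dehn presentation. He constructed a chain complex with a degenerate subcomplex, and proved that the homology $H^N$ of the quotient gives invariants of links and knotted surfaces. This theory was later related to biquandles in \cite{NOO,Osh}.

We determine how strong these invariants are for classical links (Theorem \ref{main}). Call the replacement of a connected summand or a split factor by its reversed mirror image a \emph{flip}. Fix an abelian group $A$, and consider the invariants given by all finite KTQs and all $A$-valued cocycles. If $A$ has an element of finite order at least $3$, they form a complete invariant of oriented links; thus $A=\Z_3$ is enough. If $2A=0$, which includes the case of the bare coloring numbers, two links have the same invariants exactly when they are related by flips. For all other $A$, they have the same invariants exactly when they are related by a sequence of flips whose composite preserves the linking numbers. Completeness fails in the other settings of \cite{Nie}: for knotted surfaces, and for links in $F\times I$ when the connected surface $F$ is not a disc or a sphere.

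We also sharpen the algebraic part of \cite{Nie}. The degenerate subcomplex of a KTQ is a direct summand (Theorem \ref{split}), and the rank of $H^N_n$ is given by a closed formula for every finite KTQ and every $n\geq0$ (Theorem \ref{betti}). For quandles, the corresponding results are due to Litherland and Nelson \cite{LN} and to Etingof and Gra\~na \cite{EG}.

The classification depends on Xu's recent theorem that isomorphisms between profinite completions of lattices in $\mathrm{PSL}_2(\mathbb C)$ come from isomorphisms of the lattices \cite{Xu26}; see also \cite{Hou}. Both papers are preprints. The closest earlier work is that of Biswas and Singh \cite{BS}. They deduced from Xu's theorem that an oriented \emph{knot} is determined by the profinite completion of its group, marked by the conjugacy class of the product of the meridian and the longitude, and hence by Eisermann's colouring polynomials \cite{Eis}. Darn\'e \cite{Dar} related quandle colorings of links to profinite rigidity. Like \cite{BS}, we realize a profinite isomorphism on each JSJ piece and then glue, and our treatment of Seifert pieces uses the scale factors of Wilkes \cite{Wil1,Wil2}. Two further steps are needed here. KTQs color regions, so we have to construct KTQs whose coloring numbers locate the meridians. We then have to recover an arbitrary link from the meridians, while the longitudes are either unknown or known only modulo a fixed integer. As a by-product, the conjecture of Clark, Dunning and Saito that quandle $2$-cocycle invariants classify oriented knots \cite[Conjecture 1.1]{CDS} holds for all oriented links, and with coefficients in $\Z_3$. Our proof gives no bound on the order of a KTQ that separates two given links.

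Section 2 contains the results on homology. In Section 3 we state the classification, prove invariance under flips, and turn an equality of invariants into a profinite isomorphism. In Section 4 we recover the link from this isomorphism, and close with examples.

\section{Homology}

A \emph{KTQ} is a nonempty set $X$ with an operation $(a,b,c)\mapsto abcT$ that is bijective in each variable separately and satisfies
\begin{align}
(abcT)cdT&=[ab(bcdT)T](bcdT)dT, \tag{A1}\\
ab(bcdT)T&=a(abcT)[(abcT)cdT]T. \tag{A2}
\end{align}

\begin{definition}[\cite{Nie}]
For a commutative unital ring $\mathrm R$ and $n\geq-1$, let $C_n$ be the free $\mathrm R$-module on $X^{n+2}$. For $x=(x_0,\ldots,x_{n+1})$ and $1\leq i\leq n$, let $x[i]$ be $x$ with $x_i$ replaced by $x_{i-1}x_ix_{i+1}T$. The face $d_0^L$ deletes $x_0$, the face $d_n^R$ deletes $x_{n+1}$, and the other faces are given by $d_i^Lx=d_{i-1}^Lx[i]$ and $d_{i-1}^Rx=d_i^Rx[i]$. For $\alpha,\beta\in\mathrm R$ put
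\[
\partial^{(\alpha,\beta)}=\sum_{i=0}^n(-1)^i(\alpha d_i^L+\beta d_i^R),\qquad \partial=\partial^{(1,-1)}.
\]
A tuple is \emph{degenerate} if $x[i]=x$ for some $i$. The degenerate tuples span $C_n^D$.
\end{definition}

It is proved in \cite[Section 2]{Nie} that
\begin{equation}\label{cub}
d_i^\epsilon d_j^\delta=d_{j-1}^\delta d_i^\epsilon\qquad(i<j;\ \epsilon,\delta\in\{L,R\}),
\end{equation}
so that $\partial^{(\alpha,\beta)}$ is a differential, and that $C^D$ is a subcomplex. The homology of $(C/C^D,\partial)$ is $H^N(X;\mathrm R)$. We omit $\mathrm R$ when it is $\Z$.

We use a change of coordinates which is the ternary form of the derived rack and the guitar map of a Yang--Baxter solution \cite{Sol,LV}. Put
\[
\theta_{ab}(c)=abcT,\qquad b*_ad=\theta_{ad}\theta_{ab}^{-1}(d),\qquad Q_a=(X,*_a).
\]
The maps $\theta_{ab}$ and $b\mapsto b*_ad$ are permutations of $X$. Write
\[
x=\langle a;y_0,\ldots,y_n\rangle,\quad\text{where } a=x_0,\quad y_i=\theta_{x_0x_1}\cdots\theta_{x_{i-1}x_i}(x_{i+1}).
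\]
This is a bijective change of coordinates on $X^{n+2}$, with $y_0=x_1$.

\begin{lemma}\label{coord}
\begin{enumerate}
\item If $d=abcT$, then $\theta_{ab}\theta_{bc}=\theta_{ad}\theta_{dc}$ and $\theta_{ad}(c)=b*_ad$.
\item $\theta_{ab}$ is an isomorphism $Q_b\to Q_a$.
\item $\langle a;y_0,\ldots,y_n\rangle$ is degenerate if and only if $y_{i-1}=y_i$ for some $i$. The face $d_i^R$ deletes $y_i$. With $*=*_a$, and with $\theta_{ay_i}^{-1}$ applied to each entry,
\[
d_i^L\langle a;y_0,\ldots,y_n\rangle=\langle y_i;\theta_{ay_i}^{-1}(y_0*y_i,\ldots,y_{i-1}*y_i,y_{i+1},\ldots,y_n)\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates A2 and the definition of $*_a$.

For (2), given $c$ and $d$, write $d=bceT$, and put $c'=\theta_{ab}(c)$, $d'=\theta_{ab}(d)$. By (1), $d'=\theta_{ac'}\theta_{c'c}(e)$, so
\[
c'*_ad'=\theta_{ad'}\theta_{c'c}(e),\qquad
\theta_{ab}(c*_bd)=\theta_{ab}\theta_{bd}(e)=\theta_{ad'}\theta_{d'd}(e).
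\]
Axiom A1 for $a,b,c,e$ says that $\theta_{c'c}(e)=\theta_{d'd}(e)$.

By (1) and (2), passing from $x$ to $x[i]$ replaces $(y_{i-1},y_i)$ by $(y_i,y_{i-1}*y_i)$ and fixes the other coordinates. Part (3) follows from this by induction on $i$.
\end{proof}

\begin{theorem}\label{split}
For every KTQ and all $\alpha,\beta\in\mathrm R$, the complex $(C,\partial^{(\alpha,\beta)})$ is the direct sum of $C^D$ and the subcomplex $M_n=\bigcap_{j=1}^n\ker d_j^R$.
\end{theorem}

\begin{proof}
By Lemma \ref{coord}, the faces $d_i^R$ and the maps that repeat an entry $y_i$ make $(C_n)_{n\geq0}$ a simplicial module. The normalization theorem for simplicial modules gives $C_n=M_n\oplus C_n^D$. Let $x\in M_n$ and $j\geq1$. By \eqref{cub}, $d_j^Rd_i^\epsilon x$ equals $d_{i-1}^\epsilon d_j^Rx=0$ if $j<i$, and $d_i^\epsilon d_{j+1}^Rx=0$ if $j\geq i$. Hence every face maps $M_n$ into $M_{n-1}$. (Compare the splitting theorem in \cite{LV}.)
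\end{proof}

\begin{definition}
The \emph{orbits} of $Q_a$ are the classes of the equivalence relation generated by $b\sim b*_ad$. Fix $e\in X$, and let $\Orb$ be the set of orbits of $Q_e$. Composites of the isomorphisms $\theta_{ab}^{\pm1}$ that begin and end at $Q_e$ induce a group $\Gamma$ of permutations of $\Orb$. The \emph{type} of $\langle a;y_0,\ldots,y_n\rangle$ is the element of $\Orb^{n+1}/\Gamma$ formed by the orbits of the $\theta_{ea}(y_i)$. A type is \emph{degenerate} if two adjacent entries are equal.
\end{definition}

\begin{theorem}\label{betti}
Let $X$ be finite and $n\geq0$. Sending a tuple to its type induces an isomorphism from $H_n^N(X;\Q)$ onto the quotient of $\Q[\Orb^{n+1}/\Gamma]$ by the degenerate types. Consequently, if $\gamma\in\Gamma$ has $k_\gamma$ fixed points in $\Orb$, then
\[
\operatorname{rank}H_n^N(X)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}k_\gamma(k_\gamma-1)^n .
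\]
\end{theorem}

\begin{proof}
Take $\mathrm R=\Q$. For $z\in X$ and $0\leq r\leq n+1$, put
\[
t_z^r\langle a;y_0,\ldots,y_n\rangle=\langle z;\theta_{az}^{-1}(y_0*z,\ldots,y_{n-r}*z,y_{n-r+1},\ldots,y_n)\rangle,
\]
and let $t_z^r=t_z^{n+1}$ for $r>n+1$. Then $d_i^Lx=t_{y_i}^{n-i}d_i^Rx$. Let $J^r\subset C$ be the span of all $x-t_z^rx$, and let $K^r=C/\sum_{s<r}J^s$. We show by induction that $K^r$ is a quotient complex and that $C\to K^r$ is an isomorphism on homology. This is clear for $K^0=C$. Assume it for $r$.

In $K^r$, the terms of $\partial$ with $i>n-r$ cancel. Let $p=n+1-r$. For $p\geq0$, let $\iota x$ be the average over $z\in X$ of the tuples obtained from $x$ by inserting $z$ before the last $r$ entries $y_j$. Each of the maps $t_w^s$ with $s<r$, and $d_i^\epsilon$ with $i<p$, acts on the inserted entry by a permutation, and so commutes with $\iota$. Thus $\eta=(-1)^p\iota$ is defined on $K^r$. Set $\eta=0$ if $p<0$. In $\partial\eta+\eta\partial$ only the faces at the inserted entry survive, so on $K^r$ we have
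\[
\partial\eta+\eta\partial=\mu-1,\qquad\text{where }\ \mu x=\frac1{|X|}\sum_z t_z^rx .
\]
The map $t_z^r$ is a bijection from the tuples starting with any given $a$ to those starting with $z$. Hence, for $v=\sum v_xx\in C_n$ and the standard inner product,
\[
v\cdot(1-\mu)v=\frac1{2|X|}\sum_{x,z}(v_x-v_{t_z^rx})^2 .
\]
So $\ker(1-\mu)$ is orthogonal to $J^r$. Since $(1-\mu)C\subset J^r$, we get $(1-\mu)C=(1-\mu)J^r=J^r$. Therefore the image $\bar J$ of $J^r$ in $K^r$ is a subcomplex, on which the chain map $1-\mu$ is bijective. A cycle of $\bar J$ can be written as $(1-\mu)^2v$ with $v$ a cycle, and it is then the boundary of $(\mu-1)\eta v\in\bar J$. Thus $\bar J$ is acyclic. As $K^{r+1}=K^r/\bar J$, the induction is complete.

For $r\geq n+2$, the differentials into and out of $K_n^r$ vanish, so $H_n(C)\cong K_n^r$. The map $t_z^{n+1}$ transports all entries by $\theta_{az}^{-1}$. For $s\leq n$ we have $t_z^sx=t_z^{s+1}x'$, where $x'$ is $x$ with $y_{n-s}$ replaced by $y_{n-s}*z$. It follows that $K_n^r=\Q[\Orb^{n+1}/\Gamma]$.

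These spaces form a simplicial module under deletion and repetition of entries, and the type map is simplicial. So the isomorphism respects the decompositions into normalized and degenerate parts, and Theorem \ref{split} gives the first claim. The second is Burnside's lemma.
\end{proof}

\begin{example}
For $abcT=a+b+c+1$ on $\Z_2$, there are two orbits and $\Gamma$ exchanges them, so all ranks are $1$. For $abcT=1-a+b+c$ on $\Z_3$, we have $b*_ad=2d-b$ and a single orbit, so the ranks are $1,0,0,\ldots$ Both answers agree with the low-degree computations in \cite[Section 4]{Nie}.
\end{example}

\section{Finite ternary quasigroups and links}

Links are oriented, and diagrams lie in the plane, with each arc co-oriented to its left. We write $\Z_q=\Z/q\Z$ and $x^y=y^{-1}xy$.

\begin{definition}[\cite{Nie}]
Assign elements of $X$ to the regions of a diagram $D$. At a crossing, let $a$ be the color of the region from which both normals point away, $b$ that of its neighbor across the under-arc, and $c$ that of the opposite region. The assignment $\Col$ is a \emph{coloring} if the fourth region always has color $abcT$. The triple $(a,b,c)$ is the \emph{colored path} of the crossing. The sum $c_{D,\Col}$ of the colored paths, with the signs of the crossings, is a cycle, and Reidemeister moves preserve its class in $H_1^N(X)$. For finite $X$ and a cocycle $f\colon C_1/C_1^D\to A$, the \emph{cocycle invariant} $\Phi(L,f)$ is the multiset of the values $f(c_{D,\Col})$ over all colorings $\Col$.
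\end{definition}

\begin{definition}
We write $L\sim_AL'$ if $\Phi(L,f)=\Phi(L',f)$ for all finite KTQs and all $A$-valued cocycles $f$. For $A=0$, this says that all coloring numbers agree.

Let $L^*$ be the mirror image of $L$ with all orientations reversed. A \emph{flip} replaces $L_1\#L_2$ by $L_1\#L_2^*$, both sums being taken along the same components. It induces a bijection between the components of the two links. A component is \emph{trivial} if it bounds a disc disjoint from the rest of the link. Sums along trivial components are allowed, so applying $*$ to a split factor or to the whole link is a flip.
\end{definition}

\begin{theorem}\label{main}
Let $L$, $L'$ be oriented links in $\Sp^3$, and let $A$ be an abelian group.
\begin{enumerate}
\item If $A$ has an element of finite order at least $3$, then $L\sim_AL'$ if and only if $L$ and $L'$ are isotopic.
\item If $2A=0$, then $L\sim_AL'$ if and only if $L$ and $L'$ are related by a finite sequence of flips.
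\item In all other cases, $L\sim_AL'$ if and only if $L$ and $L'$ are related by a finite sequence of flips such that the resulting bijection of components preserves all linking numbers.
\end{enumerate}
\end{theorem}

The two trefoils differ by a flip, so the invariants are complete only in case (1). The proof occupies the lemmas below and is concluded in Section \ref{conclusion}.

\begin{lemma}\label{suff}
The conditions in Theorem \ref{main} imply $L\sim_AL'$.
\end{lemma}

\begin{proof}
Case (1) is the invariance theorem of \cite{Nie}. Draw $L_1\#L_2$ with $L_2$ as a tangle in a disc, having one end at the top and one at the bottom. Reflect the disc in its horizontal diameter and reverse all orientations inside it. This performs the flip. It preserves co-orientations and the two regions that meet the boundary of the disc. Hence the colorings correspond, the colored paths are unchanged, and the crossings in the disc change sign. The cycle changes by twice the cycle of the closed-up tangle. This proves (2).

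For (3), we transport colors as in \cite{IT}. Choose a base region, and take its color as the element $e$. Given a generic path from it to a region $r$, compose the maps $\theta_{ab}^{\pm1}$ of the arcs that the path crosses. This gives an isomorphism $\tau_r\colon Q_{\Col(r)}\to Q_e$. It is independent of the path, by Lemma \ref{coord}(1) and the simple connectivity of the plane. Label an edge whose normal points from $r$ to $r'$ by $\tau_r(\Col(r'))$. Consider a crossing with colored path $(a,b,c)=\langle a;b,d\rangle$ starting in $r$. Both over-edges have the label $\tau_r(d)$, and the under-edges have the labels $\tau_r(b)$ and $\tau_r(b*_ad)$. So the labels on the $i$-th component lie in one orbit $o_i$. Under Theorem \ref{betti}, the rational class of $c_{D,\Col}$ is
\[
\sum_{i\neq j}\lk_{ij}\,(o_i,o_j),
\]
where $\lk_{ij}$ are the linking numbers. (For quandles and knots, compare \cite{CG}.)

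Modulo $\Gamma$, the family $(o_i)$ does not depend on the base region. Reidemeister moves preserve it, since the paths can avoid the site of the move. Flips preserve it too: take a base region meeting the boundary of the disc, and reflect the paths that run inside the disc. Under the hypothesis of (3), the classes of corresponding colorings therefore differ by an element $2c\in H_1^N(X)$ of finite order. Then $f(c)$ has finite order, so $2f(c)=0$.
\end{proof}

For the converse we need a large supply of KTQs. Let $\pi$ be the group of $L$. Let $m_i$, $l_i$ be a commuting meridian and longitude of the $i$-th component, where $l_i$ has total linking number $0$ with $L$. Primes denote the corresponding objects for $L'$.

A \emph{quandle cocycle} on a conjugation-invariant subset $Q$ of a group is a map $\varphi\colon Q^2\to A$ such that
\[
\varphi(x,x)=0,\qquad \varphi(x,y)+\varphi(x^y,z)=\varphi(x,z)+\varphi(x^z,y^z).
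\]
A homomorphism $\rho$ from $\pi$ that sends the meridians into $Q$ labels the arcs of $D$. Its \emph{weight} $\varphi(\rho)$ is the signed sum of $\varphi(x,y)$ over the crossings, where $y$ labels the over-arc and $x$ labels the under-arc from which the normal of the over-arc points away \cite{CJKLS}. The next lemma is a special case of a construction of Oshiro \cite{Osh}.

\begin{lemma}\label{trans}
Let $U$ be a subgroup of a finite group $\widetilde G$. Let $Q\subset\widetilde G$ be conjugation-invariant and meet each right coset of $U$ exactly once. Then $X=U\backslash\widetilde G$ is a KTQ. Every quandle cocycle $\varphi$ on $Q$ gives a cocycle $f$ of $X$ such that $\Phi(L,f)$ consists of $|X|$ copies of $\varphi(\rho)$ for each $\rho\colon\pi\to\widetilde G$ that sends the meridians into $Q$.
\end{lemma}

\begin{proof}
Since $Q$ is conjugation-invariant, for all $a,b\in X$ there is a unique $a\backslash b\in Q$ with $a(a\backslash b)=b$. Put $abcT=a(b\backslash c)$. The equation $abcT=d$ means $a\backslash d=b\backslash c$, so any three of its entries determine the fourth. For arbitrary $a,b,c,d$, let $x=a\backslash b$, $y=b\backslash c$, $z=c\backslash d$. Both sides of A1 equal $ayz$, and both sides of A2 equal $az$.

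Put $f(a,b,c)=\varphi(x,y)$. The triple $(a,b,c)$ is degenerate exactly when $x=y$, and
\[
f(\partial(a,b,c,d))=-\varphi(x^y,z)+\varphi(x,z)+\varphi(x^z,y^z)-\varphi(x,y)=0 .
\]
Given a coloring, label an edge whose normal points from color $a$ to color $b$ by $a\backslash b$. At a crossing, both over-edges get $y$ and the under-edges get $x$ and $x^y$. These are the Wirtinger relations. Conversely, since $xy=yx^y$, such a labeling and any color of the unbounded region determine a unique coloring.
\end{proof}

\begin{definition}
Let $G$ be a finite group, $V$ a finite left $\F_2[G]$-module, and $\Omega\subset G$ a conjugation-invariant set. Put $W_g=(1-g)V$ for $g\in\Omega$, and $W_g=V$ otherwise. For $\rho\colon\pi\to G$, let $Z^1(\pi;V)$ be the space of crossed homomorphisms, and put
\[
e_{V,\Omega}(\rho)=\dim\{\xi\in Z^1(\pi;V):\xi(m_i)\in W_{\rho(m_i)}\text{ for all }i\}+\sum_i\dim V/W_{\rho(m_i)}.
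\]
The \emph{profile} of $\rho$ is the family of all numbers $e_{V,\Omega}(\rho)$ and of the weights $\varphi(\rho)$ for all $A$-valued quandle cocycles $\varphi$ on $G$.
\end{definition}

Modules, subsets and cocycles can be pulled back along a homomorphism $\nu\colon G\to G_1$. So the profile of $\rho$ determines that of $\nu\rho$.

\begin{lemma}\label{profile}
Let $A$ be cyclic and $L\sim_AL'$. There is an isomorphism of profinite completions $\Psi\colon\widehat\pi\to\widehat{\pi'}$ such that $\rho\Psi$ and $\rho$ have the same profile for every continuous homomorphism $\rho$ from $\widehat{\pi'}$ to a finite group.
\end{lemma}

\begin{proof}
Fix $G$, and a finite field $\F\supset\F_2$ with $|\F|>|G|$. Given $(V,\Omega)$, add to $V$ a trivial module $\F_2^{\dim V}$, and add to each $W_g$ the span of the first $\dim V/W_g$ basis vectors of that module. The enlarged subspaces all have the same dimension. Do this for each member of a finite list of pairs $(V_j,\Omega_j)$, with repetitions allowed, then take the direct sum and extend scalars to $\F$. We obtain a module $\widetilde V$ and subspaces $\widetilde W_g$ of equal dimension with
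\[
(1-g)\widetilde V\subset\widetilde W_g,\qquad h\widetilde W_g=\widetilde W_{hgh^{-1}} .
\]
Hence $Q=\{(w,g):w\in\widetilde W_g\}$ is conjugation-invariant in $\widetilde G=\widetilde V\rtimes G$. A vector space over $\F$ is not a union of $|G|$ proper subspaces, so the $\widetilde W_g$ have a common complement $U$. Then $Q$ meets every right coset of $U$ exactly once, and Lemma \ref{trans} applies.

A homomorphism from $\pi$ to a trivial module can take arbitrary values on the $m_i$. So $\rho\colon\pi\to G$ has exactly $\prod_j|\F|^{e_{V_j,\Omega_j}(\rho)}$ lifts to $\widetilde G$ that send the meridians into $Q$. Choose an embedding $\zeta\colon A\to\mathbb C^\times$, and pull back to $Q$ a sum of quandle cocycles $\varphi_k$ on $G$. Lemma \ref{trans} shows that
\[
\sum_{\rho\colon\pi\to G}\ \prod_j|\F|^{e_{V_j,\Omega_j}(\rho)}\prod_k\zeta(\varphi_k(\rho))
\]
is the same for $L$ and $L'$. A finite multiset in $\mathbb C^N$ is determined by the sums of all monomials over it, and finitely many entries separate the finitely many profiles that occur. So $\mathrm{Hom}(\pi,G)$ and $\mathrm{Hom}(\pi',G)$ have the same multiset of profiles. Sorting homomorphisms by their images and using induction on $|G|$, we get the same statement for epimorphisms.

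The rest is the argument of \cite{DFPR}. Let $\pi_{(k)}$ be the finite quotient of $\pi$ by the intersection of all subgroups of index at most $k$. Some epimorphism $\pi\to\pi'_{(k)}$ has the profile of the projection $\pi'\to\pi'_{(k)}$, and it factors through $\pi_{(k)}$. By symmetry $|\pi_{(k)}|=|\pi'_{(k)}|$, so it gives an isomorphism $\pi_{(k)}\to\pi'_{(k)}$. The isomorphisms with this profile form an inverse system of nonempty finite sets. Take $\Psi$ in its limit.
\end{proof}

\begin{definition}
An isomorphism $\Psi\colon\widehat\pi\to\widehat{\pi'}$ is \emph{meridional} if, for some numbering of the components, $\Psi(m_i)$ is conjugate to $m_i'$ for every $i$. Let $\Psi_i$ denote a conjugate of $\Psi$ with $\Psi_i(m_i)=m_i'$. We say that $\Psi$ \emph{preserves longitudes modulo $q$} if $\chi(\Psi_i(l_i))=\chi(l_i')$ for every $i$ and every continuous homomorphism $\chi$ from the centralizer of $m_i'$ in $\widehat{\pi'}$ to $\Z_q$.
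\end{definition}

\begin{lemma}\label{merid}
Let $A$ be cyclic and $L\sim_AL'$. Then $L$ and $L'$ have the same number of trivial components. If there are none, the isomorphism $\Psi$ of Lemma \ref{profile} is meridional. In that case it preserves longitudes modulo $q$ if $A=\Z_q$, and $\lk_{ij}=\lk'_{ij}$ for all $i\neq j$ if $A=\Z$.
\end{lemma}

\begin{proof}
Let $\rho$ be the projection onto $G=\pi_{(k)}$, with $k\geq2$. Homology modulo $2$ shows that the $\rho(m_i)$ are pairwise non-conjugate. Let $V=\F_2[G]$, let $\Omega$ be a conjugacy class, and put $\delta=e_{V,\Omega}(\rho)-e_{V,\emptyset}(\rho)$. If $\Omega$ contains no $\rho(m_i)$, then $\delta=0$. If it contains $\rho(m_i)$, then $\delta$ is the dimension of the cokernel of
\[
Z^1(\pi;V)\to V/(1-m_i)V=\F_2[\langle\rho(m_i)\rangle\backslash G],\qquad\xi\mapsto\xi(m_i).
\]
If the $i$-th component is trivial, $m_i$ generates a free factor of $\pi$, and $\delta=0$. Otherwise $\langle m_i,l_i\rangle\cong\Z^2$. Abelian subgroups of Haken manifold groups are separable \cite{Ham}, and $\pi$ retracts onto the group of each split factor. So $\rho(l_i)\notin\langle\rho(m_i)\rangle$ for large $k$, and $l_i$ acts nontrivially on $V/(1-m_i)V$. It fixes the class of every $\xi(m_i)$, because $(1-l_i)\xi(m_i)=(1-m_i)\xi(l_i)$. Hence $\delta>0$.

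For large $k$, then, the profile singles out the classes of the meridians of the nontrivial components. So $\Psi$ matches these classes in $\pi_{(k)}$ and $\pi'_{(k)}$. The matching is determined by homology modulo $2$ and is thus independent of $k$. By compactness, $\Psi$ matches the conjugacy classes in the completions. The total number of components is read off from the abelianization, so the first two claims follow.

Now take $G=\pi'_{(k)}$, with the projection $\rho'$ and with $\rho=\rho'\Psi$. If $A=\Z$, let $\varphi(x,y)$ be $1$ when $x$ and $y$ are conjugate to $\rho'(m_i')$ and $\rho'(m_j')$, respectively, and $0$ otherwise. This is a quandle cocycle, and the weights of $\rho$ and $\rho'$ are $\lk_{ij}$ and $\lk'_{ij}$.

Let $A=\Z_q$, and let $\chi$ be as in the definition above. The centralizer of $m_i'$ in $\widehat{\pi'}$ is the inverse limit of its centralizers in the groups $\pi'_{(k)}$. Hence, for large $k$, $\chi$ comes from a homomorphism, also written $\chi$, on the centralizer of $x_0=\rho'(m_i')$ in $G$. We use a cocycle of the kind studied by Eisermann \cite{Eis}. For each conjugate $x$ of $x_0$ choose $g_x$ with $x=x_0^{g_x}$, and put
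\[
\varphi(x,y)=\chi(g_x\,y\,g_{x^y}^{-1})-\chi(x_0).
\]
For other $x$ put $\varphi(x,y)=0$. Then $\varphi(x,x)=0$, and the cocycle identity follows from $yz=zy^z$. Only the undercrossings of the $i$-th component contribute to $\varphi(\rho)$. Their sum telescopes to $\chi(g_x\rho(l_i)g_x^{-1})$, where $x=\rho(m_i)$. This value does not depend on the choice of $g_x$, so it equals $\chi(\Psi_i(l_i))$. In the same way $\varphi(\rho')=\chi(l_i')$.
\end{proof}

\section{Geometric consequences of equal invariants}

\subsection{Results on 3-manifold groups}

We use the following known facts. Here $E$ and $E'$ are exteriors of non-split links other than the unknot. A \emph{piece} is a component of the JSJ decomposition along tori; it is hyperbolic or Seifert fibered.

\begin{enumerate}
\item[(F1)] A link whose group has the same profinite completion as $\pi_1E$ is non-split \cite[Lemma A.1]{Xu24b}.
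\item[(F2)] The completions of the groups of the pieces, the JSJ tori and the boundary tori embed in $\widehat{\pi_1E}$ \cite{WZ10,Wil3,Ham}. For $g\in\pi_1E$, the centralizer of $g$ in $\widehat{\pi_1E}$ is the closure of its centralizer in $\pi_1E$. This follows from the conjugacy separability of compact orientable $3$-manifold groups \cite{HWZ} and \cite[Corollary 12.3]{Min}.
\item[(F3)] An isomorphism $\widehat{\pi_1E}\to\widehat{\pi_1E'}$ induces an equivariant isomorphism of the profinite Bass--Serre trees of the JSJ decompositions, which matches hyperbolic pieces with hyperbolic pieces. See \cite[Theorem 4.3]{WZ19}, and \cite{Wil3}, \cite[Section 5]{Xu24a} for manifolds with boundary.
\item[(F4)] For a hyperbolic piece $P$, the closures of the cusp subgroups form a malnormal family in $\widehat{\pi_1P}$ \cite[Lemma 4.5]{WZ17}.
\item[(F5)] For hyperbolic pieces $P$ and $P'$, every isomorphism $\widehat{\pi_1P}\to\widehat{\pi_1P'}$ is, up to an inner automorphism, the completion of an isomorphism $\pi_1P\to\pi_1P'$ \cite{Xu26}, \cite[Theorem 2.9]{Hou}. By Mostow--Prasad rigidity, the latter is induced by a homeomorphism.
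\end{enumerate}

\subsection{The maps induced on tori}

In this subsection $L$ and $L'$ are non-split, neither is an unknot or a Hopf link, and $\Psi$ is a meridional isomorphism. Let $B_i$ be the boundary torus of $E$ around the $i$-th component.

A torus $S\subset\Sp^3$ has two \emph{sides} $Y$ and $\bar Y$, the closures of the components of its complement. Let $\kappa(Y)$ generate the kernel of $H_1(S)\to H_1(Y)$. By the Mayer--Vietoris sequence, $\kappa(Y)$ and $\kappa(\bar Y)$ form a basis of $H_1(S)$. For the same reason, if $Y_1,\ldots,Y_k$ are the outer sides of the boundary tori of a piece $P$, then the $\kappa(Y_j)$ form a basis of $H_1(P)$. Since tori separate, the JSJ graph is a tree.

Let $P$ be a Seifert piece with $k$ boundary tori, regular fiber $h$, and singular fibers of orders $p_1,\ldots,p_r$. Its base is planar, because $\Sp^3$ contains neither a Klein bottle nor a non-separating torus. So $h$ is central and
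\[
\pi_1P/\langle h\rangle=F_{k-1}*\Z_{p_1}*\cdots*\Z_{p_r},
\]
with $F_{k-1}$ free of rank $k-1$. Here $k-1+r\geq2$, as $P$ is not a solid torus or a thickened torus. Since $H_1(P)$ is free, the torsion of $H_1(P)/\langle h\rangle$ is cyclic, so the $p_j$ are pairwise coprime. On each $S\subset\partial P$ choose a class $s_S$ such that $(s_S,h)$ is a positive basis for the boundary orientation. Modulo $h$ and torsion, the $s_S$ generate $H_1(P)$, subject only to $\sum s_S=0$. In particular $h\neq0$ in $H_1(P)$, and $H_1(S)\to H_1(P)$ is injective if $k\geq2$.

Call $B_i$, and the piece $P$ containing it, \emph{special} if $P$ is Seifert fibered with fiber $m_i$. We then take $h=m_i$. This is a basis element of $H_1(P)$, so $r=0$ and $P$ is a product. A piece has at most one special torus, since meridians are independent in homology. The centralizer $Z_i$ of $m_i$ in $\pi$ is $\pi_1P$ if $B_i$ is special, and $\pi_1B_i$ otherwise (\cite[Chapter VI]{JS}, \cite[Section 2.5]{AFW}). The JSJ tori and the non-special $B_i$ will be called \emph{marked tori}.

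By (F3) there are bijections $P\mapsto P'$ of pieces and $S\mapsto S'$ of JSJ tori. Suitable conjugates of $\Psi$ restrict to isomorphisms $\Psi_P\colon\widehat{\pi_1P}\to\widehat{\pi_1P'}$ and $\Psi_S\colon\widehat{\pi_1S}\to\widehat{\pi_1S'}$. Up to inner automorphisms of $\widehat{\pi_1P'}$, the map $\Psi_P$ is well defined and restricts to $\Psi_S$ for $S\subset\partial P$.

\begin{lemma}\label{locate}
If $B_i\subset P$, then $B_i'\subset P'$, and $\Psi_i$ restricts to $\Psi_P$ up to an inner automorphism of $\widehat{\pi_1P'}$. The torus $B_i$ is special if and only if $B_i'$ is. If it is not, $\Psi_i$ restricts to an isomorphism $\Psi_{B_i}\colon\widehat{\pi_1B_i}\to\widehat{\pi_1B_i'}$.
\end{lemma}

\begin{proof}
By (F2), $\Psi_i$ maps $\widehat{Z_i}$ onto $\widehat{Z_i'}$. This gives the last two claims, since $Z_i$ is nonabelian exactly when $B_i$ is special. For the first claim it is enough, by equivariance, to show that $\widehat{Z_i}$ fixes only one vertex of the profinite tree, and likewise for $L'$.

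The group $\widehat{Z_i}$ fixes the vertex $v$ with stabilizer $\widehat{\pi_1P}$. If it fixes another vertex, it fixes the geodesic between the two, and so an edge at $v$ \cite[Sections 2.1 and 4.1]{Rib}. Then $\widehat{\pi_1B_i}$ is conjugate, within $\widehat{\pi_1P}$, into $\widehat{\pi_1S}$ for a JSJ torus $S\subset\partial P$. For hyperbolic $P$ this contradicts (F4). For Seifert $P$, either $k\geq3$, or $k=2$ and $r\geq1$. In both cases $s_{B_i}$ is nonzero in $H_1(P)/\langle h,s_S\rangle$. So some finite abelian quotient of $\pi_1P$ kills $\pi_1S$ but not $\pi_1B_i$, again a contradiction.
\end{proof}

Thus $\Psi_S$ is defined for every marked torus. We also write $\Psi_S$ and $\Psi_P$ for the induced maps on $H_1(\,\cdot\,;\Zh)$. They commute with the maps induced by inclusions.

\begin{lemma}\label{integral}
These maps come from isomorphisms $\psi_S\colon H_1(S)\to H_1(S')$ and $\psi_P\colon H_1(P)\to H_1(P')$ of integral homology groups. If $P$ is not special, the maps $\psi_S$ for $S\subset\partial P$ either all preserve or all reverse the boundary orientations.
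\end{lemma}

\begin{proof}
Let $P$ be hyperbolic. By (F5), $\Psi_P$ is induced by a homeomorphism. By (F4), this homeomorphism takes each $S\subset\partial P$ to $S'$ and induces $\Psi_S$. So both claims hold for $P$.

Let $P$ be Seifert fibered. A nontrivial free profinite product has trivial center, and its elements of finite order are conjugate into the factors \cite{HR}. Hence the center of $\widehat{\pi_1P}$ is the closure of $\langle h\rangle$, and $\Psi_P(h)=wh'$ with $w\in\Zh^\times$. It also follows that $P'$ has the same orders $p_j$: they are the orders of torsion elements modulo the center that are maximal under divisibility. For a marked $S\subset\partial P$, write $\Psi_S(s_S)\equiv z_Ss_{S'}$ modulo $h'$. If $P$ is special, then $w=1$. If it is not, the relation $\sum s_S=0$ shows that $z_S$ is independent of $S$. As $\Psi_S$ has determinant $wz_S$, the last claim will follow from the first.

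Let $Y$ be a side of a marked torus $S$, and $Y'$ the corresponding side of $S'$. We claim that
\[
\Psi_S\,\kappa(Y)=u(Y)\,\kappa(Y')\quad\text{for some }u(Y)\in\Zh^\times .
\]
If $Y$ is a tubular neighborhood of a component, then $\kappa(Y)$ is a meridian and $u(Y)=\pm1$. Otherwise $H_1(Y)$ is the sum of the groups $H_1(P)$ for $P\subset Y$, modulo the identifications along the JSJ tori inside $Y$ and the meridians of the components inside $Y$. By Lemma \ref{locate}, the maps $\Psi_P$ induce an isomorphism $H_1(Y;\Zh)\to H_1(Y';\Zh)$ compatible with $\Psi_S$, and the claim follows. We must show that every $u(Y)$ is $\pm1$. We use repeatedly that a unit of $\Zh$ which takes a nonzero integer to an integer is $\pm1$.

Suppose $S$ lies on a Seifert piece, and write $h=a\kappa(Y)+b\kappa(\bar Y)$. If $a\neq0$ then $u(Y)=\pm w$, and if $b\neq0$ then $u(\bar Y)=\pm w$. Comparing determinants, we see that the unordered pair $\{u(Y),u(\bar Y)\}$ equals $\{w,z_S\}$ up to signs. So all tori of a non-special Seifert piece have the same pair. The pair contains $\pm1$ if $S$ is some $B_i$, or lies on a hyperbolic or special piece. Walking through the JSJ tree from any marked torus toward $\partial E$, we conclude that every pair contains $\pm1$.

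Suppose now that $u(Y)\neq\pm1$, and choose such a $Y$ containing as few pieces as possible. Then $Y$ contains a piece $P$ adjacent to $S=\partial Y$, and $P$ is Seifert fibered. Let $Y_1,\ldots,Y_{k-1}\subset Y$ be the outer sides of its other boundary tori. We have $\Psi_P\,\kappa(Y_j)=\pm\kappa(Y_j')$, either by minimality or because $\kappa(Y_j)$ is a meridian. These classes span the kernel of $H_1(P)\to H_1(Y)$, which contains $\kappa(Y)$. So $u(Y)\kappa(Y')$ is an integral class in $H_1(P';\Zh)$. If $k\geq2$, then $\kappa(Y')\neq0$ in $H_1(P')$, and $u(Y)=\pm1$. If $k=1$, then $|b|$ is the order $p_1\cdots p_r>1$ of $H_1(P)/\langle h\rangle$. Since $h$ is primitive in $H_1(S)$, also $a\neq0$. Hence $u(Y)=\pm u(\bar Y)$, and both are $\pm1$. Either way we have a contradiction.

Thus each $\Psi_S$ and each $\Psi_P$ takes the basis of classes $\kappa$ to the corresponding basis, up to signs.
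\end{proof}

Call a marked torus $S$ \emph{positive} if $\psi_S$ preserves orientation, and \emph{negative} otherwise. Here $S$ and $S'$ are oriented as boundaries of corresponding pieces; the choice of the piece does not matter.

\begin{lemma}\label{realize}
If all marked tori are positive, then $L$ and $L'$ are isotopic as oriented links with numbered components.
\end{lemma}

\begin{proof}
Let $B_i\subset P$ be special. Then $z_S=1$ for all other tori $S$ of $P$, so $\psi_P(s_{B_i})\equiv s_{B_i'}$ modulo $h'$. Hence $\psi_P$ restricts to an orientation-preserving isomorphism $\psi_{B_i}\colon H_1(B_i)\to H_1(B_i')$ with $m_i\mapsto m_i'$.

We claim that for each piece there is an orientation-preserving homeomorphism $P\to P'$ inducing $\psi_S$ on every $S\subset\partial P$. For hyperbolic pieces we have already found it. For a Seifert piece, orient $h'$ so that $w=1$, and take $s_{S'}=\psi_S(s_S)$. Relative to these boundary sections, $P$ has Seifert invariants $\beta_j/p_j$ for $0\leq j\leq r$, where $p_0=1$. The oriented manifold with its oriented fibers and boundary sections is determined by $k$, the classes $\beta_j/p_j\bmod1$, and the sum $\sigma=\sum_j\beta_j/p_j$. This is the classification of closed Seifert manifolds \cite[Section 1]{NR}, applied to the Dehn filling along the $s_S$. In $H_1(P;\Q)$ we have $\sum s_S=\sigma h$, and applying $\psi_P$ gives $\sigma=\sigma'$. The $p_j$ are pairwise coprime and are the same for $P$ and $P'$, so $\sigma$ determines each $\beta_j/p_j\bmod1$. This proves the claim.

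Homeomorphisms of tori that agree on $H_1$ are isotopic. So the maps on the pieces can be glued to an orientation-preserving homeomorphism $E\to E'$ that takes each oriented meridian $m_i$ to $m_i'$. It extends to an orientation-preserving homeomorphism of $\Sp^3$ taking $L$ to $L'$ with their orientations.
\end{proof}

\begin{lemma}\label{positive}
If $\Psi$ preserves longitudes modulo some $q\geq3$, then all marked tori are positive.
\end{lemma}

\begin{proof}
By (F2), the hypothesis says that $l_i$ is mapped to $l_i'$ in $H_1(Z_i';\Z_q)$. Suppose $B_i$ is not special. In the meridian--longitude bases, the determinant of $\psi_{B_i}$ is $\pm1$ and is congruent to $1$ modulo $q$. So $B_i$ is positive.

Suppose $B_i\subset P$ is special. The classes $s_S$ with $S\neq B_i$ form a basis of $H_1(P)/\langle h\rangle$. In this group $l_i=\pm\sum_{S\neq B_i}s_S$, with a sign that depends only on the orientation conventions and is the same for $L'$. Hence each $z_S=\pm1$ is congruent to $1$ modulo $q$, and all marked tori of $P$ are positive.

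The tori of a non-special piece all have the same sign. Walking toward $\partial E$ as before finishes the proof.
\end{proof}

\begin{lemma}\label{flips}
For any meridional $\Psi$, finitely many flips of $L$ make all marked tori positive.
\end{lemma}

\begin{proof}
Let $B_i\subset P$ be special, and let $S$ be a marked torus of $P$. Take a vertical annulus in $P$, with boundary on $B_i$, that separates $S$ from the other marked tori of $P$. Its boundary curves are meridians, so it gives decompositions $L=L_1\#L_2$ and $E=E_1\cup E_2$, with $S\subset E_2$. To obtain the exterior of $L_1\#L_2^*$, reverse the orientation of $E_2$ and reglue it by the reflection of the annulus in its core. This reflection is homotopic to the identity, and $P$ is replaced by another product with the same marked tori. So the group, its JSJ graph of groups and the conjugacy classes of the oriented meridians are unchanged. Thus $\Psi$ is still meridional, with the same maps $\psi_S$, and exactly the marked tori in $E_2$ change sign. In the same way, flipping the whole link changes all signs.

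Fix a marked torus $S_0$ and make it positive. Let $S$ be a negative torus nearest to $S_0$. The piece adjacent to $S$ on the side of $S_0$ has tori of both signs, so it is special. The flip just described makes $S$ positive, and otherwise affects only tori beyond $S$. Proceed in order of increasing distance from $S_0$.
\end{proof}

\subsection{The classification}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{suff}, assume that $L\sim_AL'$. Passing to a subgroup, we may take $A$ to be $\Z_q$ with $q\geq3$ in case (1), $0$ in case (2), and $\Z$ in case (3). By Lemma \ref{merid}, the links have the same number of trivial components. Each such component multiplies all multiplicities in $\Phi$ by $|X|$, so we may delete them. Lemma \ref{merid} now gives a meridional isomorphism $\Psi$. It preserves longitudes modulo $q$ in case (1), and its numbering of the components preserves linking numbers in case (3).

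Write each link as a split union of non-split factors. Killing meridians shows that $\Psi$ induces a meridional isomorphism for each pair of corresponding sublinks. By (F1), a factor of $L$ corresponds to a non-split sublink of $L'$, which must lie in one factor of $L'$. By symmetry, factors correspond to factors. In case (1), the induced isomorphisms preserve longitudes modulo $q$, as one sees by pulling back the homomorphisms $\chi$. It therefore suffices to consider non-split links, and to relate them, with their numberings, by an isotopy in case (1) and by flips in the other cases.

If one link is a Hopf link, both groups are $\Z^2$ by residual finiteness, so both links are Hopf links. The two oriented Hopf links differ by a flip. Since $l_1=\lk_{12}\,(m_2-m_1)$, in case (1) their linking numbers are congruent modulo $q$, and hence equal. For all other links, case (1) follows from Lemmas \ref{positive} and \ref{realize}, and cases (2) and (3) follow from Lemmas \ref{flips} and \ref{realize}.
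\end{proof}

\begin{corollary}
For each $q\geq3$, the $\Z_q$-valued $2$-cocycle invariants of finite quandles, as defined in \cite{CJKLS}, classify oriented links.
\end{corollary}

\begin{proof}
The proof above used only the invariants of Lemma \ref{trans}. Each of them is $|X|$ times the cocycle invariant of the conjugation quandle $Q$ with the cocycle $\varphi$.
\end{proof}

\subsection{Some examples}

\begin{example}
The square knot and the granny knot differ by a flip. So no finite KTQ separates them by the number of colorings, although a finite quandle does \cite{CSV}. In \cite[Section 4.3]{Nie} they are separated by a $\Z_3$-valued cocycle. By Theorem \ref{main}, no cocycle with values in $\Z$ or $\Z_2$ could do this.
\end{example}

The last two examples show that completeness does not extend to the other objects considered in \cite{Nie}, whatever the coefficients.

\begin{example}
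Let $F$ be a compact connected oriented surface. The invariants of a crossingless diagram on $F$ depend only on the number of its regions. If $F$ is not a disc, a sphere or a torus, it contains a separating simple closed curve that is not null-homotopic. This knot in $F\times I$ has the same invariants as a small circle. On the torus, two parallel essential curves have the same invariants as one essential curve together with a small circle.

Requiring the regions to be discs does not help. Two simple closed curves on the torus that cross once have a single region. Its color must satisfy $aaaT=a$, and the colored path is degenerate. So changing the sign of the crossing changes the link but none of its invariants.
\end{example}

\begin{example}
Let $D$ be a trefoil diagram in an open half-plane. Rotating it about the boundary line gives a diagram of the spun torus. Alternatively, open $D$ along an outer edge to an arc with its ends on that line, rotate, and add a small unknotted handle. This gives a second knotted torus. In both surface diagrams the regions and double curves correspond to the regions and crossings of $D$, and there are no triple points. So the two tori have the same cocycle invariants for every finite KTQ. They are inequivalent, because the peripheral subgroup is $\Z^2$ for the first and $\Z$ for the second.
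\end{example}

\end{document}
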